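\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\nat}{\mathbb N}
\newcommand{\real}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}

\begin{document}
\title{A short proof of the stabilization of certain equivalent norms on
Tsirelson's space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The norm $\|\cdot\|_n$ of $T(S_n,2^{-n})$ is an equivalent norm on
Tsirelson's space $T$. Odell and Tomczak-Jaegermann showed that for some
constant $K$ none of these norms $K$-distorts a subspace of $T$. We give a
short proof which uses only the definition of the norms and which works for
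every $K>1$. We also show that each subspace of $T$ has a further subspace on
which $\|z\|_n/\|z\|$ is as close as we wish to $(2-2^{1-n})/n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Must a distortable Banach space be arbitrarily distortable? Tsirelson's space
$T$ has long been the test case for this question. It is $(2-\ep)$-distortable
for every $\ep>0$ (see \cite{OTW}), and one would like to know whether its
natural renormings can do better. Odell and Tomczak-Jaegermann \cite{OT}
examined the norms $\|\cdot\|_n$ of the spaces $T(S_n,2^{-n})$, as members of a
larger family $(|\cdot|_j^n)$ with $|\cdot|_0^n=\|\cdot\|_n$. Their main theorem
provides an absolute constant $K$ such that, for each $n$, every block subspace
has a further one on whose unit sphere all the norms $|\cdot|_j^n$, $0\le j<n$,
take values in a single interval $[d,Kd]$. They also showed that $d$ is of order
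$1/n$. Manoussakis \cite{Ma} deduced a corresponding result for the modified
norms, and Pelczar \cite{P} proved an analogue in $\ell_p$.

The proof in \cite{OT}, the only one we know of, uses averages of higher order
from \cite{OTW}, the $c_0$-saturation of the Schreier spaces, the equivalence of
block bases of $T$ to subsequences of its basis, and the equivalence of
$(e_{3i})$ to $(e_i)$. It also requires two arguments in which an admissible
tree is cut and rebuilt. The proof given here (Theorem~\ref{thm:main}) needs
none of this. It consists of two short lemmas about the first Schreier family,
and it yields the theorem for every $K>1$. So these norms do not distort any
subspace of $T$ at all. A separate counting argument identifies $d$
(Theorem~\ref{thm:value}).

We keep the outline of \cite{OT}. Averaging permutes the values of the $n$ norms
cyclically, adding the $n$ rotations makes the values equal, and an estimate for
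block bases carries the equality to a subspace. The simplification comes from
recording, for each vector, what the sum of $N$ successive norming functionals
can achieve on it, with $N$ large. An ordinary average rotates these data with
no loss, so it can be iterated. The same data allow us to compare the norms with
one another, the norm of $T$ included, by one induction. Both steps rest on
inequality \eqref{eq:key}. That inequality is the familiar mechanism behind
rapidly increasing sequences of $\ell_1$ averages \cite{S,GM}, and it is used in
this way for $T$ in \cite[Proposition~2.7]{OTW}. Induction over the construction
of a norming functional is also standard (see \cite{AD}), and
Lemma~\ref{lem:compare} is a relative of the block basis estimates of
\cite{CJT}.

Section~\ref{sec:prelim} sets up the notation, and Section~\ref{sec:stab}
contains the proofs. Two extensions are given in Section~\ref{sec:further}, and
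two questions in Section~\ref{sec:problems}. For background on $T$, which goes
back to \cite{Ts,FJ}, see \cite{CS}.

\section{Preliminaries}\label{sec:prelim}

Vectors and functionals are taken from the space $c_{00}$ of finitely supported
real sequences, with $f(x)=\sum_t f(t)x(t)$. The unit vectors are written $e_t$
or $e_t^*$, and $Ex$ is the restriction of $x$ to $E\subseteq\nat$. We write
$x<y$ if $\max\supp x<\min\supp y$, and $M<x$ if $M<\min\supp x$. Nonempty sets
$E_1<\dots<E_r$ are \emph{admissible} if $r\le\min E_1$. Nonzero vectors or
functionals are admissible if their supports are.

An \emph{admissible tree} is a finite tree of finite subsets of $\nat$, with one
root at level $0$, in which the immediate successors of each nonterminal set
form an admissible partition of that set. A single successor is allowed. The
space $T$ is the completion of $c_{00}$ under
\begin{equation}\label{eq:tree}
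\|x\|=\sup\sum_{E\ \mathrm{terminal}}2^{-\mathrm{level}(E)}\|Ex\|_\infty ,
\end{equation}
the supremum being over all admissible trees. Following \cite{OT}, for $j\ge0$
and $n\in\nat$ we let $|x|_j^n$ be the same supremum taken over the trees whose
terminal sets all have levels in $\{j,j+n,j+2n,\dots\}$. These are equivalent
norms on $T$. The Schreier family $S_n$ is the $n$-fold iterate of $S_1$, so
$|\cdot|_0^n$ is the norm $\|\cdot\|_n$ of $T(S_n,2^{-n})$.

The notation $Z\prec Y$ means that $Z$ is the closed span of an infinite block
basis of the given basis of $Y$, and $S_Z=\{z\in Z:\|z\|=1\}$. A norm $|\cdot|$
\emph{$K$-distorts} $Y$ if $\sup\{|y|/|z|:y,z\in S_Z\}>K$ for every infinite
dimensional subspace $Z$ of $Y$. By the usual perturbation argument, only block
subspaces need be considered.

Fix $n$. To treat $\|\cdot\|$ together with the norms $|\cdot|_j^n$, put
$J=\{0,\dots,n-1\}\cup\{*\}$. Subtraction is modulo $n$ on $\{0,\dots,n-1\}$,
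and $*-1=*$. Let $(W_j)_{j\in J}$ be the smallest sets of functionals such that
\begin{itemize}
\item[(i)] $W_0$ and $W_*$ contain all $\pm e_t^*$;
\item[(ii)] if $f_1<\dots<f_r$ are admissible and belong to $W_{j-1}$, then
$\frac12(f_1+\dots+f_r)\in W_j$.
\end{itemize}
Set $p_j(x)=\sup_{f\in W_j}f(x)$. Then
\[
p_*=\|\cdot\|\qquad\text{and}\qquad p_j=|\cdot|_j^n\quad(0\le j<n).
\]
Indeed, the supports occurring in the construction of $f\in W_j$ form an
admissible tree whose terminal sets are singletons, at levels congruent to $j$
if $j\ne*$. Conversely, in \eqref{eq:tree} we may shrink each terminal set to one
point, and the other sets accordingly, without changing the sum or losing
admissibility.

Each $W_j$ is contained in $W_*$ and is closed under changes of sign of
coordinates and under nonzero restrictions. Hence $p_j$ is $1$-unconditional,
$p_j\le\|\cdot\|$, and by (ii)
\begin{equation}\label{eq:lower}
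p_j\Big(\sum_{k=1}^r x_k\Big)\ge\frac12\sum_{k=1}^r p_{j-1}(x_k)
\qquad\text{for admissible }x_1<\dots<x_r .
\end{equation}
For $N\in\nat$ define the norms
\[
p_j^N(x)=\sup\Big\{\sum_{k=1}^r f_k(x): r\le N,\ f_1<\dots<f_r\text{ in }W_j\Big\}.
\]
They increase with $N$, and $p_j^1=p_j$. Let
$\kappa_n=1+\frac12+\dots+2^{1-n}=2-2^{1-n}$.

\begin{prop}\label{prop:basic}
Let $j\in J$ and $x\in c_{00}$.

{\rm a)} If $f\in W_j$ and $\min\supp f\le M<x$, then
\begin{equation}\label{eq:key}
f(x)\le\tfrac12\,p_{j-1}^M(x).
\end{equation}

{\rm b)} If $N<x$, then $p_j^N(x)\le2\|x\|$.

{\rm c)} $p_0(x)+\dots+p_{n-1}(x)\ge\kappa_n\|x\|$.
\end{prop}

\begin{proof}
a) Either $f=\pm e_t^*$ and $f(x)=0$, or $f$ is given by (ii) with $r\le M$.

b) Up to $N$ successive functionals supported in $\supp x$ are admissible.

c) For each $f\in W_*$ we can write $\kappa_nf=g_0+\dots+g_{n-1}$ with
$g_j\in W_j$ and $\supp g_j=\supp f$. For $f=\pm e_t^*$ take $g_j=2^{-j}f$, and
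observe that the property is preserved by (ii).
\end{proof}

\section{Stabilizing the norms $(\|\cdot\|_n)$}\label{sec:stab}

The main theorem of \cite{OT} is the following statement for some $K$.

\begin{thm}\label{thm:main}
Let $K>1$ be arbitrary. Given $Y\prec T$ and $n\in\nat$, there are $Z\prec Y$ and
$d>0$ such that
\begin{equation}\label{eq:stable}
d\le|z|_j^n\le Kd\qquad(z\in S_Z,\ 0\le j<n).
\end{equation}
\end{thm}

We first show that if the norms nearly agree, up to scaling, on the terms of a
suitable block basis, then they can be compared on its span. For $\rho>0$ write
$\rho_j=\rho$ if $0\le j<n$, and $\rho_*=1$. Put
\[
\mu(x)=\min_{j\in J}\ p_j(x)/\rho_j .
\]
The function $\mu$ is absolutely homogeneous and does not increase under
restrictions. Since $\rho_{j-1}=\rho_j$, \eqref{eq:lower} gives
\begin{equation}\label{eq:mu}
\mu\Big(\sum_{k=1}^r x_k\Big)\ge\frac12\sum_{k=1}^r\mu(x_k)
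\qquad\text{for admissible }x_1<\dots<x_r .
\end{equation}

\begin{lemma}\label{lem:compare}
Let $\rho>0$, $\lambda>1$, and let $(w_i)$ be a block basis. Put $M_0=1$ and
$M_i=\max\supp w_i$. Assume that for all $i\ge1$ and $j\in J$
\[
2M_{i-1}<w_i\qquad\text{and}\qquad
\rho_j\le p_j(w_i)\le p_j^{M_{i-1}}(w_i)\le\lambda\rho_j .
\]
Then for every finite sum $z=\sum a_iw_i$ and every $j\in J$,
\[
p_j(z)\le\lambda\rho_j\big(\mu(z)+\max_i|a_i|\big).
\]
\end{lemma}

\begin{proof}
Let $s(f)$ be the least $s\ge0$ with $\min\supp f\le M_s$. We claim that
\begin{equation}\label{eq:claim}
f(u)\le\lambda\rho_j\,\mu(u)\qquad\text{whenever }f\in W_j\text{ and }
u=\sum_{i>s(f)}a_iw_i .
\end{equation}
This suffices. If $f\in W_j$ is supported in $\supp z$ and $s=s(f)$, then
$f(z)=a_sf(w_s)+f(u)$, where $u$ is a restriction of $z$ and
$|f(w_s)|\le\lambda\rho_j$.

We prove \eqref{eq:claim} for all $j$ at once, by induction on the construction
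of $f$. If $f=\pm e_t^*$, then $f(u)=0$. Let $f=\frac12(f_1+\dots+f_r)$ as in
(ii). Put $s_k=s(f_k)$ and $s_{r+1}=\infty$, so that
$s:=s(f)=s_1\le\dots\le s_r$ and $r\le M_s$. Cut $u$ into successive pieces of
two kinds: the single terms $a_iw_i$ with $i\in\{s_1,\dots,s_r\}$, $i>s$, and the
stretches $\sum_{s_k<i<s_{k+1}}a_iw_i$ for $1\le k\le r$. Every piece $v$
satisfies
\[
f(v)\le\tfrac12\lambda\rho_j\,\mu(v).
\]
For a single term this follows from \eqref{eq:key} with $M=M_{i-1}$, because
$p_{j-1}^{M_{i-1}}(w_i)\le\lambda\rho_j$ and $\mu(w_i)\ge1$. The $k$-th stretch
meets the support of no $f_l$ with $l\ne k$, so there $f(v)=\frac12f_k(v)$ and
the inductive hypothesis applies. There are at most $2r\le2M_s$ nonzero pieces,
and $2M_s<w_{s+1}$, so they are admissible. Summing and using \eqref{eq:mu}, we
obtain \eqref{eq:claim}.
\end{proof}

It remains to find such a block basis in $Y=[(y_i)]$. Say that a bounded block
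basis $(x_i)$ has \emph{profile} $c=(c_j)_{j\in J}$ if all the limits below exist
and
\[
c_j=\sup_N\ \lim_{i\to\infty}p_j^N(x_i)\qquad(j\in J).
\]
By Proposition~\ref{prop:basic}\,b) and a diagonal argument, every bounded block
basis has a subsequence with a (finite) profile. Let $\Gamma$ be the set of
profiles of block bases of $(y_i)$.

The set $\Gamma$ is \emph{closed under addition}. Indeed, let $(x_i)$ and
$(x_i')$ have profiles $c$ and $c'$. Passing to subsequences, we may assume that
$x_1<x_1'<x_2<\cdots$ and that $(x_i+x_i')$ has a profile. This profile is
$c+c'$, since
\[
p_j^N(x_i)+p_j^N(x_i')\le p_j^{2N}(x_i+x_i')\le p_j^{2N}(x_i)+p_j^{2N}(x_i').
\]
The next lemma shows that $\Gamma$ is also closed under rotation.

\begin{lemma}\label{lem:rotate}
For each $c\in\Gamma$ there is a block basis $(w_i)$ of $(y_i)$ such that
$\lim_ip_j^N(w_i)=c_{j-1}$ for all $j\in J$ and all $N\ge1$. In particular
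$(c_{j-1})_{j\in J}\in\Gamma$.
\end{lemma}

\begin{proof}
Given $N$ and $\ep>0$, we find a nonzero $w>N$ in the linear span of $(y_i)$ with
\begin{equation}\label{eq:average}
c_{j-1}-\ep\le p_j(w)\le p_j^N(w)\le c_{j-1}+2\ep\qquad(j\in J).
\end{equation}
Repeating this with $N\to\infty$ and $\ep\to0$ produces $(w_i)$.

Let $(x_i)$ have profile $c$. Choose $L$ so that $\lim_ip_j^L(x_i)>c_j-\ep$ for
all $j$. Let $B=\max_jc_j+\ep$, take an integer $m>2NB/\ep$, and put $M_0=mL+N$.
Select $m$ terms of the sequence one after another, and relabel them
$x_1,\dots,x_m$, so that with $M_i=\max\supp x_i$ we have
\[
M_{i-1}<x_i\qquad\text{and}\qquad
c_j-\ep<p_j^L(x_i)\le p_j^{M_{i-1}}(x_i)\le c_j+\ep\qquad(j\in J).
\]
Set $w=\frac2m(x_1+\dots+x_m)$.

For each $i$ there are at most $L$ successive members of $W_{j-1}$, supported in
$\supp x_i$, whose sum exceeds $c_{j-1}-\ep$ at $x_i$. Taken together these
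functionals are admissible, as $mL<x_1$. Half their sum therefore lies in $W_j$,
which gives the first inequality in \eqref{eq:average}.

For the last inequality let $g=f_1+\dots+f_r$, where $r\le N$ and
$f_1<\dots<f_r$ belong to $W_j$. At most $N$ of the intervals $(M_{i-1},M_i]$
contain a point $\min\supp f_k$, and for these $i$ we use
$g(x_i)\le p_j^N(x_i)\le B$. For any other $i$, at most one $f_k$ meets
$\supp x_i$, and it has $\min\supp f_k\le M_{i-1}$. Then
$g(x_i)\le\frac12(c_{j-1}+\ep)$ by \eqref{eq:key}. Hence
$g(w)\le 2NB/m+c_{j-1}+\ep\le c_{j-1}+2\ep$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c$ be the profile of a normalized block basis of $(y_i)$. Then $c_*\ge1$,
and $\sigma=c_0+\dots+c_{n-1}>0$ by Proposition~\ref{prop:basic}\,c). The sum of
the $n$ rotations of $c$ belongs to $\Gamma$. Its coordinate at $*$ is $nc_*$,
and all its other coordinates equal $\sigma$. Apply Lemma~\ref{lem:rotate} to
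this sum and divide by $nc_*$. With $\rho=\sigma/(nc_*)$ we obtain a block basis
$(w_i)$ of $(y_i)$ such that
\begin{equation}\label{eq:flat}
\lim_{i\to\infty}p_j^N(w_i)=\rho_j\qquad(j\in J,\ N\ge1).
\end{equation}

Let $\lambda=K^{1/4}$. After multiplying by $\sqrt\lambda$ and passing to a
subsequence, $(w_i)$ satisfies the hypotheses of Lemma~\ref{lem:compare}. Choose
an integer $m\ge2/(\lambda-1)$ and let $Z$ be the closed span of the vectors
\[
z_k=w_{km+1}+\dots+w_{km+m}\qquad(k\ge1).
\]
The summands of $z_k$ are admissible, so $\mu(z_k)\ge m/2$ by \eqref{eq:mu}.
Hence, if $z=\sum a_iw_i$ is a finite linear combination of the $z_k$, then
$\max|a_i|\le\frac2m\mu(z)\le(\lambda-1)\mu(z)$. Lemma~\ref{lem:compare} now
gives
\[
\mu(z)\le p_j(z)/\rho_j\le\lambda^2\mu(z)\qquad(j\in J).
\]
If $\|z\|=1$, the case $j=*$ shows that $\lambda^{-2}\le\mu(z)\le1$. The other
cases then give $\lambda^{-2}\rho\le|z|_j^n\le\lambda^2\rho$ for $0\le j<n$. By
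density, \eqref{eq:stable} holds with $d=\lambda^{-2}\rho$.
\end{proof}

The proof of the main theorem is complete, and we turn to the size of $d$. In
\cite{OT} it is shown that \eqref{eq:stable} implies $1/(Kn)\le d\le C/n$ for an
absolute constant $C$. The upper bound there depends on the isomorphism between
$T$ and the modified Tsirelson space \cite{CO}. The exact value can be found
directly.

\begin{thm}\label{thm:value}
If $Z\prec T$ satisfies \eqref{eq:stable}, then $d\le\kappa_n/n\le Kd$.
\end{thm}

The following lemma replaces the appeal to \cite{CO}. Its device of forming
groups of doubling length is an old one in the comparison of Tsirelson-type
norms (cf.\ \cite{CJT,CS}).

\begin{lemma}\label{lem:disjoint}
There is $R=R(n)$ such that any sum of at most $n$ disjointly supported members
of $W_*$ is a sum of at most $R$ successive members of $W_*$.
\end{lemma}

\begin{proof}
Choose $h\in\nat$ with $2^h>n^2(h+1)$ and put $R=n(h+1)$, so that $nR\le2^h-1$.
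The height of a member of $W_*$ is the least height of a tree which produces it.
It does not increase under restrictions. Let $f=f_1+\dots+f_q$, $q\le n$, be the
given sum. We use induction on the largest height of the $f_l$.

Order the summands so that the points $t_l=\min\supp f_l$ increase, and let
$t_{q+1}=\infty$. The restriction of $f$ to $\{t_l\}$ lies in $W_*$. So it is
enough to show that the restriction of $f$ to each interval $I=(t_l,t_{l+1})$ is
a sum of at most $h$ successive members of $W_*$. We may assume $If\neq0$, which
excludes the case of height $0$.

Put $t=t_l$. If $f_i$ meets $I$, then $t_i\le t$ and $f_i\ne\pm e_{t_i}^*$. Thus
$2f_i$ is a sum of at most $t$ successive members of $W_*$ of smaller height, the
first of which begins before $I$. Cut $I$ at the points where the others begin,
for all such $i$. This leaves at most $n(t-1)+1\le nt$ intervals. On each of them
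$2f$ is a sum of at most $n$ disjointly supported members of $W_*$ of smaller
height. By the inductive hypothesis
\[
2If=g_1+\dots+g_P,\qquad t<g_1<\dots<g_P\text{ in }W_*,\qquad
P\le nRt\le(2^h-1)t .
\]
Group together the first $t$ of the $g_i$, then the next $2t$, the next $4t$, and
so on. There are at most $h$ groups. Each is admissible because
$\min\supp g_i\ge t+i$, so half its sum belongs to $W_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:value}]
Let $f_j\in W_j$, $0\le j<n$, be nonnegative. At any coordinate the nonzero
values of these functionals are distinct powers of $\frac12$, since the exponents
differ modulo $n$. Hence $\sum_jf_j\le\kappa_n\max_jf_j$ coordinatewise. The
maximum is a sum of disjointly supported restrictions of the $f_j$. So
Lemma~\ref{lem:disjoint}, unconditionality and Proposition~\ref{prop:basic}\,c)
yield
\[
\kappa_n\|x\|\le\sum_{j=0}^{n-1}p_j(x)\le\kappa_n\,p_*^R(x)\qquad(x\in c_{00}).
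\]
Apply this to any block basis satisfying \eqref{eq:flat}. In the limit we get
$n\rho=\kappa_n$. Such a block basis exists inside $Z$, and then
\eqref{eq:stable} gives $d\le\rho\le Kd$.
\end{proof}

Together the two theorems give the following.

\begin{cor}\label{cor:value}
For all $Y\prec T$, $n\in\nat$ and $\ep>0$ there is $Z\prec Y$ such that
\[
\Big|\,|z|_j^n-\frac{2-2^{1-n}}{n}\Big|<\ep\qquad(z\in S_Z,\ 0\le j<n).
\]
\end{cor}

\section{Further results}\label{sec:further}

The norms $|\cdot|_j^n$ with $j\ge n$, and the norms
$\|x\|_j^n=\|x\|_\infty\vee|x|_j^n$, are also considered in \cite{OT}. The same
proof covers them.

\begin{prop}\label{prop:allj}
For all $Y\prec T$, $n,k\in\nat$ and $\ep>0$ there is $Z\prec Y$ such that, for
$z\in S_Z$ and $0\le j<kn$, we have $\|z\|_j^n=|z|_j^n$ and
$\big|\,|z|_j^n-\kappa_n/n\big|<\ep$.
\end{prop}

\begin{proof}
Take $J=\{0,\dots,kn-1\}\cup\{*\}$. Replace $j-1$ throughout by $\pi(j)$, where
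$\pi(*)=*$, $\pi(0)=n-1$, and $\pi(j)=j-1$ otherwise. Rules (i) and (ii) then
give $p_j=|\cdot|_j^n$ for all $j\ne*$. With $\rho_j=\rho$ for all $j\ne*$,
Lemmas~\ref{lem:compare} and~\ref{lem:rotate} hold with the same proofs. In the
proof of Theorem~\ref{thm:main} use the profile
$\sum_{l=kn}^{kn+n-1}c\circ\pi^l$, whose coordinates again equal $\sigma$ off $*$
and $nc_*$ at $*$. As before $\rho=\kappa_n/n$, and
$\lambda^{-2}\rho\le|z|_j^n\le\lambda^2\rho$ on $S_Z$. Moreover
$\|z\|_\infty\le\lambda\max|a_i|\le\lambda(\lambda-1)$ on $S_Z$. It remains to
take $\lambda$ close to $1$.
\end{proof}

\begin{remark}\rm
All of the above holds for $T(S_1,\theta)$ and the norms of $T(S_n,\theta^n)$,
where $0<\theta<1$. One replaces the weight $\frac12$ by $\theta$, the factor
$\frac2m$ by $\frac1{\theta m}$, and $\kappa_n$ by
$1+\theta+\dots+\theta^{n-1}$. Every $K>1$ still works, whatever the value of
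$\theta$.
\end{remark}

\section{Problems}\label{sec:problems}

Nothing here decides whether $T$ is arbitrarily distortable, since
\eqref{eq:key} depends on the form of the norming functionals. The next question
is close to one raised in \cite{OT}.

\begin{problem}
Let $p_0,\dots,p_{n-1}$ be equivalent norms on $T$ which are only assumed to
satisfy \eqref{eq:lower}. Is their distortion on subspaces of $T$ bounded by an
absolute constant?
\end{problem}

The norm of the modified space $T_M(S_n,2^{-n})$ is $3$-equivalent to
$\|\cdot\|_n$ \cite{Ma}. By Theorem~\ref{thm:main} it does not $K$-distort a
subspace of $T$ for any $K>3$.

\begin{problem}
Does the same hold for every $K>1$?
\end{problem}

\end{document}
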